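\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\cro}{cr}
\newcommand{\SW}{{\mathrm{sw}}}
\newcommand{\SE}{{\mathrm{se}}}
\newcommand{\NW}{{\mathrm{nw}}}
\newcommand{\NE}{{\mathrm{ne}}}

\title{Finite Laplace sequences of discrete K{\oe}nigs nets\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Q-net is a quadrilateral mesh with planar faces in projective space. Repeatedly intersecting opposite sides of its faces produces its \emph{Laplace sequence}. Affolter and Fairley proved, for both kinds of discrete K{\oe}nigs nets, that a Laplace (or Goursat) degeneration at step $m$ of this sequence forces a Laplace degeneration at step $-m-1$ (or $-m-2$), provided this step is reached. We give a short, self-contained proof by linear algebra. Degenerations are detected by scalar solutions of the Laplace equation that vanish on two opposite sides of a rectangle. For K{\oe}nigs nets, counting equations and unknowns leads from one pair of sides to the other.
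\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Q-net} assigns a point $P(i,j)\in\RP^n$ to each vertex of the square grid so that the four points of every face are coplanar. In a planar quad, each pair of opposite sides meets in a point. These points form two new Q-nets, the \emph{Laplace transforms} $P_1$ and $P_{-1}$ \cite{Dol97}, and repeating the construction gives the \emph{Laplace sequence} $(P_m)$. The sequence \emph{terminates} if one of its members collapses to a curve. We consider the two standard kinds of collapse, named after Laplace and Goursat.

\emph{Discrete K{\oe}nigs nets} are special Q-nets. There is a version due to Bobenko and Suris \cite{BS09} (\emph{BS-K{\oe}nigs nets}) and a version due to Doliwa \cite{Dol03} (\emph{D-K{\oe}nigs nets}). For both, Affolter and Fairley \cite{AF25} proved the following.
\begin{center}\itshape
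Termination at one end of the Laplace sequence of a K{\oe}nigs net\\ forces termination at the other end.
\end{center}
Their theorem also gives the number of steps, see Theorem~\ref{thm:main}.

The proof in \cite{AF25} lifts a BS-K{\oe}nigs net to a space of maximal dimension, where it lies in a degenerate quadric. It then applies a theorem on Q-nets in quadrics \cite{BF23} and analyses the singular points of the quadric. The Goursat case is reduced to the Laplace case by further lemmas on lifts. D-K{\oe}nigs nets require in addition the recurrence for Laplace invariants, a symmetry between the invariants of a BS-K{\oe}nigs net and of its diagonal intersection net, and an existence theorem of Steinmeier. A second argument \cite[Theorem~6.1]{AF25} avoids the quadric. It relies on lifts, the recurrence and the symmetry, and it covers only the Laplace case for BS-K{\oe}nigs nets, under an extra hypothesis. We know of no other proof.

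The proof in this paper uses none of these tools. The planarity of the faces gives a linear difference equation, the \emph{Laplace equation} of the net. On a rectangle, let $V$ be the space of its scalar solutions that vanish on the left and right sides, and let $W$ be the space of those that vanish on the bottom and top sides. There are two steps.
\begin{enumerate}
\item For any Q-net, $V$ is unchanged by the forward Laplace transformation. Hence $V$ detects forward degenerations of both kinds. In the same way, $W$ detects backward degenerations.
\item For a K{\oe}nigs net, elements of $V$ yield a linear dependence between the equations of the faces, and this yields a non-zero element of $W$.
\end{enumerate}

This plan is modelled on the smooth theory, where one combines Laplace's cascade method with the self-adjointness of the Moutard equation \cite{Dar15}. Several discrete ingredients are also known. The first step is a finite, geometric version of the discrete cascade method, by which termination corresponds to solutions that contain an arbitrary function of one variable, see Smirnov \cite[Section~5]{Smi25}. It is also akin to the description of Laplace transformations by local moves of the dimer model \cite{AGPR24}, and to the use of matrix kernels for singularities of the dSKP equation \cite{AdTM22}. The second step uses the discrete Moutard equation \cite{NS97} and its adjoint, which are the known normal forms of the two kinds of K{\oe}nigs nets \cite{BS09,Dol03}. The map from solutions of the first to solutions of the second can be found in Nieszporski \cite[Section~7]{Nie02}, who also shows that taking adjoints reverses Laplace sequences. Our contribution is to pose boundary value problems for which these ideas reduce the theorem to a dimension count. Everything we use is proved below.

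\subsection*{Plan of the paper}

Section~\ref{sec:basics} fixes conventions, and Section~\ref{sec:results} contains the definitions and the theorem. Section~\ref{sec:qnets} carries out the first step. Section~\ref{sec:koenigs} derives the normal forms, and Section~\ref{sec:terminating} carries out the second step and completes the proof. Section~\ref{sec:remarks}, which the proof does not need, discusses boundary effects and local singularities.

\section{Conventions in $\RP^n$}\label{sec:basics}

We write $[x]$ for the point represented by $x\in\R^{n+1}\setminus\{0\}$, and $\vee$ for the join. A \emph{form} on a line of $\RP^n$ is a linear form on the corresponding two-dimensional subspace of $\R^{n+1}$. Its values on representatives of two distinct points can be prescribed freely, and they determine it. Two forms \emph{agree at} $[x]$ if they have the same value on $x$, and a form \emph{vanishes at} $[x]$ if it is zero on $x$. The cross-ratio is normalized as in \cite{AF25}, so that
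\begin{equation}\label{eq:cr}
\cro([x],[x+sy],[y],[x+ty])=s/t .
\end{equation}

\section{Definitions and results}\label{sec:results}

Let $\Sigma_{a,b}=\{0,\dots,a\}\times\{0,\dots,b\}$. A \emph{patch} of \emph{width} $a$ and \emph{height} $b$ is a translate of $\Sigma_{a,b}$. Its \emph{outer columns} are its leftmost and rightmost columns of vertices, and its \emph{outer rows} are its bottom and top rows. Faces are labelled by their lower left corners. The domain $\Sigma$ is either $\Z^2$ or a patch, and $m$ is a positive integer. The following notions are those of \cite{AF25}.

\begin{definition}
A map $P\colon\Sigma\to\RP^n$ is a \emph{Q-net} if the four points of each face are coplanar. It is \emph{non-degenerate} if adjacent points are distinct and no three points of a face are collinear. In that case its \emph{Laplace transforms} are
\begin{align*}
P_{1}(i,j)&=\bigl(P(i,j)\vee P(i,j+1)\bigr)\cap\bigl(P(i+1,j)\vee P(i+1,j+1)\bigr),\\
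P_{-1}(i,j)&=\bigl(P(i,j)\vee P(i+1,j)\bigr)\cap\bigl(P(i,j+1)\vee P(i+1,j+1)\bigr).
\end{align*}
\end{definition}

Each face of $P_{\pm1}$ lies on two lines through a vertex of $P$, so $P_{\pm1}$ are Q-nets. We put $P_0=P$, $P_{m+1}=(P_m)_1$ and $P_{-m-1}=(P_{-m})_{-1}$. Thus the \emph{existence} of $P_m$ requires $P_0,\dots,P_{m-1}$ to be non-degenerate, and likewise for $P_{-m}$. On a patch, each step lowers the width and the height by one.

\begin{definition}
The transform $P_m$ is
\begin{enumerate}
\item \emph{Laplace degenerate} if $P_m(i,j)=P_m(i+1,j)$ for all $i,j$,
\item \emph{nowhere Laplace degenerate} if $P_m(i,j)\ne P_m(i+1,j)$ for all $i,j$,
\item \emph{Goursat degenerate} if it is nowhere Laplace degenerate and $P_m(i,j)=P_m(i,j+1)$ for all $i,j$.
\end{enumerate}
For $P_{-m}$ the same terms are used with the two coordinate directions exchanged.
\end{definition}

\begin{definition}
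The \emph{Laplace invariants} of a non-degenerate Q-net $P$ are
\begin{align*}
H(i,j)&=\cro\bigl(P(i,j),P_1(i,j),P(i,j+1),P_1(i-1,j)\bigr),\\
K(i,j)&=\cro\bigl(P(i,j),P_{-1}(i,j),P(i+1,j),P_{-1}(i,j-1)\bigr).
\end{align*}
The net is a \emph{BS-K{\oe}nigs net} if
\begin{equation}\label{eq:bs}
H(i,j-1)\,H(i,j)=K(i-1,j)\,K(i,j),
\end{equation}
and it is a \emph{D-K{\oe}nigs net} if
\begin{equation}\label{eq:d}
H(i,j)\,H(i+1,j)=K(i,j)\,K(i,j+1).
\end{equation}
Each equation is required wherever its terms are defined: \eqref{eq:bs} at all interior vertices, and \eqref{eq:d} at all interior faces, that is, faces with four neighbouring faces.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.13]{AF25}}]\label{thm:main}
Let $P\colon\Sigma\to\RP^n$ be a K{\oe}nigs net of either kind. Suppose that
\begin{enumerate}
\item $P_m$ is Laplace degenerate and $k=m$, or
\item $P_m$ is Goursat degenerate and $k=m+1$.
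\end{enumerate}
If $P_{-k-1}$ exists, then it is Laplace degenerate. For a D-K{\oe}nigs net on a finite patch, this conclusion refers to $P_{-k-1}$ without its outer columns.
\end{theorem}

\begin{remark}
The last sentence is absent from \cite{AF25}, where the invariants are introduced on $\Z^2$. It cannot be dropped: Section~\ref{sec:boundary} gives a counterexample. It does not affect nets of either kind on $\Z^2$, nor BS-K{\oe}nigs nets on patches.
\end{remark}

\section{Laplace equations of Q-nets}\label{sec:qnets}

In this section we express degenerations through scalar solutions of a linear equation. Let $P$ be a non-degenerate Q-net on a patch, and choose representative vectors $p(i,j)$. For a function $u$ on the vertices, let $u_\SW,u_\SE,u_\NW,u_\NE$ denote its values at the four corners of a face, named by compass direction. The four vectors of a face satisfy a linear relation $Lp=0$, unique up to a factor, where
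\[
Lu=\alpha\,u_\SW+\beta\,u_\SE+\gamma\,u_\NW+\delta\,u_\NE .
\]
The coefficients depend on the face, and none of them is zero because $P$ is non-degenerate. Splitting the relation into two halves shows that the Laplace points of the face are represented by
\begin{align}
P_1&:\quad \alpha\,p_\SW+\gamma\,p_\NW=-(\beta\,p_\SE+\delta\,p_\NE),\label{eq:forward}\\
P_{-1}&:\quad \alpha\,p_\SW+\beta\,p_\SE=-(\gamma\,p_\NW+\delta\,p_\NE).\label{eq:backward}
\end{align}

\begin{definition}
A \emph{solution} for $P$ is a real function $u$ on the vertices that satisfies the \emph{Laplace equation} $Lu=0$ on every face. We denote by $V(P)$ the space of solutions that vanish on the outer columns, and by $W(P)$ the space of solutions that vanish on the outer rows.
\end{definition}

Rescaling $p$ by a function rescales all solutions by the same function, so the dimensions of these spaces depend only on $P$.

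We first describe $V(P)$ in terms of the lines $\ell(i,j)=P(i,j)\vee P(i,j+1)$.

\begin{lemma}\label{lem:forms}
Let $P\colon\Sigma_{a,b}\to\RP^n$ be a non-degenerate Q-net with $a\ge2$ and $b\ge1$. Then $V(P)$ is isomorphic to the space of families of forms $\lambda(i,j)$ on $\ell(i,j)$, for $0<i<a$ and $0\le j<b$, that satisfy the following conditions whenever the indices are in this range:
\begin{itemize}
\item[\rm(C1)] $\lambda(i,j-1)$ and $\lambda(i,j)$ agree at $P(i,j)$,
\item[\rm(C2)] $\lambda(i,j)$ and $\lambda(i+1,j)$ agree at $P_1(i,j)$,
\item[\rm(C3)] $\lambda(1,j)$ vanishes at $P_1(0,j)$, and $\lambda(a-1,j)$ vanishes at $P_1(a-1,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a function $u$ that vanishes on the outer columns, let $\lambda(i,j)$ send $p(i,j)$ to $u(i,j)$ and $p(i,j+1)$ to $u(i,j+1)$. This identifies such functions with the families satisfying (C1). On the outer columns the same rule gives the zero form. By \eqref{eq:forward}, the equation $Lu=0$ on a face says that the forms on its two vertical edges agree at its point $P_1$. For faces that touch an outer column this is (C3), and for all others it is (C2).
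\end{proof}

The lines $\ell(i,j)$ are also the horizontal edge lines of $P_1$. Seen from $P_1$, the conditions (C1) and (C2) exchange their roles, which gives the next lemma.

\begin{lemma}\label{lem:invariance}
Let $P\colon\Sigma_{a,b}\to\RP^n$ be a Q-net with $a,b\ge2$. If $P$ and $P_1$ are non-degenerate, then $V(P)\cong V(P_1)$.
\end{lemma}

\begin{proof}
For $0<i<a$ we have $\ell(i,j)=P_1(i-1,j)\vee P_1(i,j)$. Hence evaluation on representative vectors of $P_1$ identifies the families satisfying (C2) with the functions $u_1$ on the vertices of $P_1$. Condition (C3) says that $u_1$ vanishes on the outer columns of $P_1$. The horizontal edges of the face $(i-1,j-1)$ of $P_1$ span the distinct lines $\ell(i,j-1)$ and $\ell(i,j)$, which meet in $P(i,j)$. So by \eqref{eq:backward}, applied to $P_1$, condition (C1) is the Laplace equation for $u_1$ on this face.
\end{proof}

\begin{proposition}\label{prop:detect}
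Let $P\colon\Sigma_{a,b}\to\RP^n$ be a Q-net with $b\ge m$ such that $P_m$ exists.
\begin{enumerate}
\item[\rm(i)] If $a=m+1$ and $P_m$ is nowhere Laplace degenerate, then $V(P)=0$.
\item[\rm(ii)] If $a=m+1$ and $P_m$ is Laplace degenerate, then $V(P)\ne0$.
\item[\rm(iii)] If $a=m+2$ and $P_m$ is Goursat degenerate, then $V(P)\ne0$.
\end{enumerate}
The same statements hold for $P_{-m}$ and $W(P)$, with $a$ and $b$ exchanged.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:invariance} gives $V(P)\cong V(P_{m-1})$, so we may assume $m=1$. We use Lemma~\ref{lem:forms}.

(i) By (C3), each $\lambda(1,j)$ vanishes at two distinct points, so it is zero.

(ii) Choose non-zero forms $\lambda(1,j)$ that vanish at $P_1(0,j)=P_1(1,j)$. By non-degeneracy this point is neither $P(1,j)$ nor $P(1,j+1)$, so $\lambda(1,j)$ does not vanish at these two vertices. We can therefore rescale the forms one after another to achieve (C1). Condition (C2) is empty.

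(iii) Write $P_1(i,j)=G_i$, where $G_0\ne G_1$ and $G_1\ne G_2$. Then $\ell(1,j)=G_0\vee G_1$ and $\ell(2,j)=G_1\vee G_2$ for all $j$. Let $\lambda(1,j)$ and $\lambda(2,j)$ take the value $1$ on a fixed representative of $G_1$, and let them vanish at $G_0$ and $G_2$ respectively. This gives (C2) and (C3). The forms do not depend on $j$, which gives (C1).

The last claim follows by exchanging the two coordinates.
\end{proof}

\section{Laplace equations of K{\oe}nigs nets}\label{sec:koenigs}

We now bring the Laplace equation of a K{\oe}nigs net into normal form. For a function on the faces, we use the subscripts $\SW,\SE,\NW,\NE$ for its values on the four faces around a vertex. The diagonal sums
\[
Sg=g_\SW+g_\NE,\qquad Tg=g_\SE+g_\NW
\]
then turn functions on vertices into functions on faces, and vice versa. Before $S$ or $T$ is applied, a function given on a patch is \emph{extended by zero} to the whole grid. If faces are identified with their centres, each of $S$ and $T$ is the sum of two opposite translations. Consequently
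\begin{equation}\label{eq:st}
ST=TS,\qquad
\sum_{\text{faces}}\varphi\,Su=\sum_{\text{vertices}}u\,S\varphi,\qquad
\sum_{\text{faces}}\varphi\,Tu=\sum_{\text{vertices}}u\,T\varphi .
\end{equation}
The following normal forms are known \cite{BS09,Dol03,Nie02}. We derive them directly from the definitions.

\begin{lemma}\label{lem:normal}
Let $P$ be a K{\oe}nigs net on a patch. The vectors $p$ and the relations of the faces can be scaled so that
\begin{enumerate}
\item $Lu=A\,Su+B\,Tu$ with nowhere zero functions $A,B$ on the faces, if $P$ is BS-K{\oe}nigs,
\item $Lu=S(Au)+T(Bu)$ with nowhere zero functions $A,B$ on the vertices, if $P$ is D-K{\oe}nigs.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cr}, \eqref{eq:forward} and \eqref{eq:backward},
\[
H(i,j)=\frac\gamma\alpha(i,j)\cdot\frac\beta\delta(i-1,j),\qquad
K(i,j)=\frac\beta\alpha(i,j)\cdot\frac\gamma\delta(i,j-1).
\]
Thus \eqref{eq:bs} and \eqref{eq:d} become, respectively,
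\begin{equation}\label{eq:closed}
\Bigl(\frac\gamma\beta\Bigr)_\NE\Bigl(\frac\alpha\delta\Bigr)_\NW
\Bigl(\frac\beta\gamma\Bigr)_\SW\Bigl(\frac\delta\alpha\Bigr)_\SE=1
\qquad\text{and}\qquad
\frac{\gamma_{\mathrm e}}{\beta_{\mathrm n}}\cdot
\frac{\alpha_{\mathrm n}}{\delta_{\mathrm w}}\cdot
\frac{\beta_{\mathrm w}}{\gamma_{\mathrm s}}\cdot
\frac{\delta_{\mathrm s}}{\alpha_{\mathrm e}}=1,
\end{equation}
where $\mathrm{e,n,w,s}$ are the four neighbours of an interior face.

In the first case we replace $p$ by $p/\rho$, for a nowhere zero function $\rho$ on the vertices. We need $\alpha\rho_\SW=\delta\rho_\NE$ and $\beta\rho_\SE=\gamma\rho_\NW$ on each face; these two values are then $A$ and $B$. This prescribes the ratio of $\rho$ along each diagonal. The diagonals form two plane graphs, one for each parity of $i+j$, and each bounded region is a quadrilateral formed by the four neighbours of an interior vertex. So $\rho$ exists if the prescribed ratios have product $1$ around each such quadrilateral. This is the first equation in \eqref{eq:closed}.

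In the second case we multiply the relations by a nowhere zero function $\rho$ on the faces. We need $(\rho\alpha)_\NE=(\rho\delta)_\SW$ and $(\rho\beta)_\NW=(\rho\gamma)_\SE$ at each interior vertex; these two values are then $A$ and $B$. This is the same problem on the dual grid, and its closing condition is the second equation in \eqref{eq:closed}. At a boundary vertex at most one face of each opposite pair is present. There we take $A$ or $B$ to be the coefficient of the vertex in that face, or $1$ if neither face is present.
\end{proof}

\section{Terminating Laplace sequences}\label{sec:terminating}

It remains to pass from $V$ to $W$. We do this in one proposition for each kind of K{\oe}nigs net. Both rest on the identity $ST=TS$, and in both $k$ is any positive integer.

\begin{proposition}\label{prop:bs}
Let $P\colon\Sigma_{k+1,k+2}\to\RP^n$ be a BS-K{\oe}nigs net. If $V(P)\ne0$, then $W(P)\ne0$.
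\end{proposition}

\begin{proof}
The space $W(P)$ is defined by $(k+1)(k+2)$ equations, one for each face, in $(k+2)(k+1)$ unknowns, one for each vertex off the outer rows. So it suffices to show that these equations are linearly dependent.

Take $L$ as in Lemma~\ref{lem:normal} and let $0\ne u\in V(P)$. As $A\,Su+B\,Tu=0$, there is a function $\varphi$ on the faces of the patch with
\begin{equation}\label{eq:phi}
A\varphi=Tu,\qquad B\varphi=-Su .
\end{equation}
It is not zero: if $v$ is a leftmost vertex with $u(v)\ne0$, then $Su$ or $Tu$ equals $u(v)$ on a face of the patch that has $v$ as a right corner.

Because $u$ vanishes on the outer columns, \eqref{eq:phi} also holds on the faces directly to the left and to the right of the patch, where both sides are zero. So it holds on all four faces around each vertex of the patch off the outer rows, and at these vertices
\[
S(A\varphi)+T(B\varphi)=STu-TSu=0 .
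\]
For every function $x$ on the patch that vanishes on the outer rows, \eqref{eq:st} now gives
\[
\sum_{\text{faces}}\varphi\,Lx=\sum_{\text{vertices}}x\,\bigl(S(A\varphi)+T(B\varphi)\bigr)=0 .
\]
This is the required dependence.
\end{proof}

For D-K{\oe}nigs nets the same ingredients are used in the opposite order: the count produces the dependence, and the identity $ST=TS$ turns it into a solution.

\begin{proposition}\label{prop:d}
Let $P\colon\Sigma_{k+3,k+2}\to\RP^n$ be a D-K{\oe}nigs net. Let $P'$ be $P$ without its outer rows, and let $P''$ be $P$ without its outer columns. If $\dim V(P')\ge3$, then $W(P'')\ne0$.
\end{proposition}

\begin{proof}
Take $L$ as in Lemma~\ref{lem:normal}. The space $V(P')$ is defined by $k(k+3)$ equations, one for each face of $P'$, in $(k+1)(k+2)=k(k+3)+2$ unknowns, one for each interior vertex of $P$. Since $\dim V(P')\ge3$, the equations are linearly dependent. The coefficients of a dependence form a function $\psi\ne0$ on the faces of $P'$, and by \eqref{eq:st} it satisfies
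\[
A\,S\psi+B\,T\psi=0
\]
at every interior vertex of $P$. On the outer rows of $P$ we have $S\psi=T\psi=0$, as these rows touch no face of $P'$. Hence there is a function $x$ on the vertices of $P''$ with
\[
Ax=T\psi,\qquad Bx=-S\psi,
\]
and $x$ vanishes on the outer rows. On each face of $P''$ we get $Lx=ST\psi-TS\psi=0$, so $x\in W(P'')$.

Finally, let $f$ be a lowest face with $\psi(f)\neq0$. At least one of its lower corners is a vertex of $P''$, and there $S\psi$ or $T\psi$ equals $\psi(f)$. Thus $x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the restriction of $P$ to a patch of height at least $k$. Under either hypothesis of the theorem,
\begin{equation}\label{eq:widths}
V(Q)\ne0\ \text{ if $Q$ has width }k+1,\qquad V(Q)=0\ \text{ if $Q$ has width }k .
\end{equation}
The first claim is Proposition~\ref{prop:detect}(ii) or (iii). The second is trivial for $k=1$. For $k\ge2$ it follows from Proposition~\ref{prop:detect}(i), because $P_{k-1}$ is either non-degenerate or Goursat degenerate, and hence nowhere Laplace degenerate.

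We have to show that $P_{-k-1}(i,j)=P_{-k-1}(i,j+1)$. Let $R$ be the restriction of $P$ to $(i,j)+\Sigma_{k+1,k+2}$, so that $R_{-k-1}$ consists of these two points. If they were distinct, the backward version of Proposition~\ref{prop:detect}(i) would give $W(R)=0$. It therefore suffices to prove $W(R)\ne0$.

If $P$ is a BS-K{\oe}nigs net, this follows from \eqref{eq:widths} and Proposition~\ref{prop:bs}.

If $P$ is a D-K{\oe}nigs net, then $i$ is not an outer column of $P_{-k-1}$, so $\Sigma$ contains one more column on each side of $R$. After restricting and translating, $P$ is defined on $\Sigma_{k+3,k+2}$ and $R=P''$. For $t=0,1,2$, the first part of \eqref{eq:widths} gives a non-zero solution $u_t$ on the columns $t,\dots,t+k+1$ of $P'$ that vanishes on the first and the last of them. Extended by zero, $u_t$ lies in $V(P')$. By the second part of \eqref{eq:widths}, $u_t$ is not identically zero on column $t+1$. So the supports of $u_0,u_1,u_2$ begin in three different columns, and $\dim V(P')\ge3$. Proposition~\ref{prop:d} gives $W(R)\ne0$.
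\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{D-K{\oe}nigs nets on finite patches}\label{sec:boundary}

We show that the last sentence of Theorem~\ref{thm:main} is needed. The table defines a non-degenerate Q-net $P\colon\Sigma_{2,3}\to\R^2\subset\RP^2$ and lists its transform $P_{-1}$, which is also non-degenerate.
\[
\begin{array}{c|ccc|cc}
j&P(0,j)&P(1,j)&P(2,j)&P_{-1}(0,j)&P_{-1}(1,j)\\ \hline
0&(0,0)&(1,1)&(2,0)&(-1,-1)&(3,-1)\\
1&(0,1)&(1,3)&(2,1)&(2,5)&(0,5)\\
2&(0,3)&(1,4)&(2,3)&(-1,2)&(-1,6)\\
3&(0,4)&(1,6)&(2,6)&&
\end{array}
\]
There are no interior faces, so $P$ is a D-K{\oe}nigs net. Its columns lie on parallel lines, so $P_1$ is Laplace degenerate. The rows of $P_{-1}$ span the lines $y=-1$, $y=5$ and $x=-1$. Hence $P_{-2}(0,0)$ is at infinity, whereas $P_{-2}(0,1)=(-1,5)$.

The example does not depend on how \eqref{eq:d} is read at the boundary, because $P$ extends to a D-K{\oe}nigs net on $\Z^2$. To see this, extend the functions $A,B$ of Lemma~\ref{lem:normal} by $1$, and add rows and columns one at a time by solving $Lp=0$. At each step one new vector is free, and every other new vector is a non-zero multiple of it plus a known vector. So a generic choice makes all new faces non-degenerate. The normal form then implies the second equation in \eqref{eq:closed} everywhere.

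\subsection{Local singularities}

Affolter and Fairley ask how many local forward singularities it takes to force a backward one \cite[Section~8.4]{AF25}. Assume that $P_m$ and $P_{-m-1}$ exist. Our proof derives $P_{-m-1}(i,j)=P_{-m-1}(i,j+1)$ from three coincidences, namely from
\begin{align*}
P_m(i,j+t)&=P_m(i+1,j+t)&&\text{for BS-K{\oe}nigs nets},\\
P_m(i+t-1,j+1)&=P_m(i+t,j+1)&&\text{for D-K{\oe}nigs nets},
\end{align*}
where $t=0,1,2$. So three suitably placed singularities suffice. They lie in a column for BS-K{\oe}nigs nets, as is implicit in \cite{AF25}, and in a row for D-K{\oe}nigs nets.

\end{document}
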